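\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{Nm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{An elementary proof of Ramsey's density theorem\\ for inhomogeneous minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Ramsey proved, by means of Markov partitions and subshifts of finite type, that the elements of a real quadratic field lying in its inhomogeneous spectrum are dense in that spectrum. We give a short proof from Pell's equation and the pigeonhole principle, by moving the coordinates of a point into the field one at a time. We also recover his corollary that isolated inhomogeneous minima belong to the field.
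\end{abstract}

\section{Introduction}

Let $K\subseteq\R$ be a real quadratic field, with integers $\OO_K$, conjugation $a\mapsto\overline a$, and norm $\Nm(a)=a\overline a$. The map $a\mapsto(\overline a,a)$ identifies $K\otimes_\Q\R$ with $\R^2$ and carries $\OO_K$ to a lattice. The function
\[
M(s,u)=\inf_{a\in\OO_K}\bigl|(s+\overline a)(u+a)\bigr|
\]
measures the distance in norm from $(s,u)\in\R^2$ to this lattice, and depends only on the class of $(s,u)$ in the torus $\T_K=\R^2/\OO_K$. Its set of values $M(\T_K)$ is the \emph{inhomogeneous spectrum} of $K$. Following \cite{ramsey}, we call $(s,u)$ a \emph{$K$-point} if $s,u\in K$. The \emph{rational points} are the $K$-points of the special form $(\overline r,r)$.

The \emph{inhomogeneous minima} are read off from the top of the spectrum. The first, $M_1(\overline K)$, is the supremum of $M$, and $M_{i+1}(\overline K)$ is the supremum of the values of $M$ below $M_i(\overline K)$. One calls $M_i(\overline K)$ \emph{isolated} when $M_{i+1}(\overline K)<M_i(\overline K)$, and the list ends at the first minimum for which this fails.

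Barnes and Swinnerton-Dyer studied these numbers through the action of the units on $\T_K$ in \cite{bsd1} and \cite{bsd2}. They showed that $M_1(\overline K)$ is also the supremum of $M$ over the rational points, and conjectured among other things that $M_2(\overline K)$ is the value of $M$ at a $K$-point; see \cite{lemmermeyer} for a survey. For number fields with more units, the analogous spectrum consists entirely of rational numbers. This was proved by Cerri \cite{cerri} for non-CM fields of unit rank at least two, and by Shapira and Wang \cite{sw} for CM fields of unit rank at least three.

For real quadratic fields, Ramsey established the density statement below (\cite{ramsey}, Theorem 1). Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
The intersection $M(\T_K)\cap K$ is dense in $M(\T_K)$. More precisely, every $P\in\R^2$ is a limit of $K$-points $P_k$ with $M(P_k)\in K$ and $M(P_k)\to M(P)$.
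\end{theorem}

Ramsey codes $\T_K$ with a Markov partition, approximates the sets $\{M\geq t\}$ by subshifts of finite type, and shows that eventually periodic strings code $K$-points. We work instead with the identity
\begin{equation}\label{identity}
(s+\overline a)(r+a)=\Nm(y)+(s-\overline r)\,y,\qquad y=r+a,
\end{equation}
valid for $s\in\R$ and $r,a\in K$. It says that when the factor $y$ is small, the product is nearly a norm. Norms from a coset $r+\OO_K$ form a discrete set, and this shows that $M$ takes values in $K$ at $K$-points (Section \ref{sec:values}). Norms are also unchanged by units of norm one, and this lets us replace $u$ by a well-chosen $r\in K$ while keeping control of $M$ (Section \ref{sec:moving}). No coding, orbit closures, or reduction to a bounded region are needed. The only arithmetic input is that $\OO_K$ is a lattice and that Pell's equation has a nontrivial solution. As in \cite{ramsey}, we obtain the following consequence.

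\begin{corollary}\label{isolated}
An isolated minimum $M_i(\overline K)$ is the value of $M$ at a $K$-point, and it belongs to $K$.
\end{corollary}

Several ideas here are borrowed. The plan of approximating by $K$-points found with the pigeonhole principle is Ramsey's, as is the statement of Proposition \ref{values}. That plan has a homogeneous precedent in the approximation of Markoff values by those of eventually periodic sequences (see \cite{cusick} and Chapter 3 of \cite{cf}). Lemma \ref{pigeon} is a linear instance of the Anosov closing lemma (see Section 6.4 of \cite{kh}), and the use of periodic points to approximate inhomogeneous minima goes back to \cite{bsd2}. What we add are the direct arguments from (\ref{identity}) that prove Propositions \ref{values} and \ref{moving}. Ramsey's coding also yields results on the Hausdorff dimension of the sets $\{M\geq t\}$, which we do not address.

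\section{Values at $K$-points}\label{sec:values}

At a $K$-point, the identity (\ref{identity}) can be applied to either factor. It follows that the infimum defining $M$ is attained or is rational, as we now show.

\begin{proposition}\label{values}
If $s,u\in K$, then $M(s,u)\in K$.
\end{proposition}

\begin{proof}
Choose a positive integer $q$ with $qs,qu\in\OO_K$, and put $c=s-\overline u$. For $a\in\OO_K$, the numbers $x=s+\overline a$ and $y=u+a$ satisfy $x=\overline y+c$ and $y=\overline x-\overline c$. Hence
\begin{equation}\label{both}
xy=\Nm(y)+cy=\Nm(x)-\overline c\,x,
\end{equation}
where both norms lie in $q^{-2}\Z$.

Take a sequence of such pairs $(x,y)$ along which $|xy|\to M(s,u)$. If the sequence is bounded, then it has only finitely many distinct terms, since it lies in a translate of a lattice. In this case $M(s,u)=|xy|\in K$ for one of them. Otherwise, one of $|x|$ and $|y|$ tends to infinity along a subsequence, and the other then tends to zero because $|xy|$ is bounded. By (\ref{both}), the distance from $|xy|$ to the closed set $q^{-2}\Z$ tends to zero along this subsequence, so $M(s,u)\in q^{-2}\Z$.
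\end{proof}

\section{Moving one coordinate into $K$}\label{sec:moving}

Using Pell's equation, fix a unit $\varepsilon\in\OO_K$ with $\varepsilon\geq2$ and $\overline\varepsilon=\varepsilon^{-1}$. We first approximate an arbitrary point by a rational one with denominator $\varepsilon^n-\varepsilon^m$.

\begin{lemma}\label{pigeon}
Let $(s,u)\in\R^2$ and $\delta>0$. There are integers $0\leq m<n$ and an element $r\in K$ such that
\[
(\varepsilon^{n-m}-1)\,r\in\OO_K,\qquad |s-\overline r|\leq\delta\varepsilon^{m},\qquad |u-r|\leq\delta\varepsilon^{-n}.
\]
\end{lemma}

\begin{proof}
Cover $\T_K$ by the images of finitely many squares of side $\delta/2$ with sides parallel to the axes. Two of the points $(\varepsilon^{-k}s,\varepsilon^ku)$ with $k\geq0$ project into the same one. Thus there are $0\leq m<n$ and $b\in\OO_K$ with
\[
\bigl|(\varepsilon^{-n}-\varepsilon^{-m})s-\overline b\bigr|\leq\delta/2,\qquad
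\bigl|(\varepsilon^{n}-\varepsilon^{m})u-b\bigr|\leq\delta/2.
\]
Put $r=b/(\varepsilon^n-\varepsilon^m)$, so that $(\varepsilon^{n-m}-1)r=\varepsilon^{-m}b\in\OO_K$ and $\overline r=\overline b/(\varepsilon^{-n}-\varepsilon^{-m})$. Now divide the first inequality by $\varepsilon^{-m}-\varepsilon^{-n}\geq\varepsilon^{-m}/2$ and the second by $\varepsilon^n-\varepsilon^m\geq\varepsilon^n/2$.
\end{proof}

Although $\overline r$ may be far from $s$, the number $r$ is close to $u$. We therefore leave $s$ alone and change only the second coordinate. The next proposition says that this cannot lower $M$ by much.

\begin{proposition}\label{moving}
Let $(s,u)\in\R^2$ and $\delta>0$. There is an $r\in K$ with $|u-r|\leq\delta$ and
\[
M(s,r)\geq\frac{M(s,u)}{1+\delta}-\delta.
\]
\end{proposition}

\begin{proof}
Take $m,n,r$ from Lemma \ref{pigeon}, and put $t=M(s,u)$, $c=s-\overline r$, and $d=u-r$. For $y=r+a$ in the coset $r+\OO_K$ we have $s+\overline a=\overline y+c$ and $u+a=y+d$, so
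\begin{equation}\label{known}
t\leq\bigl|(\overline y+c)(y+d)\bigr|.
\end{equation}
On the other hand, $M(s,r)$ is the infimum over this coset of $|f(y)|$, where
\[
f(y)=(\overline y+c)\,y=\Nm(y)+cy.
\]
We must show that $|f(y)|\geq t/(1+\delta)-\delta$ for each $y\in r+\OO_K$.

If $|y|\geq\varepsilon^{-n}$, then $|d|\leq\delta|y|$, and (\ref{known}) gives $|f(y)|\geq t/(1+\delta)$.

If $0<|y|<\varepsilon^{-n}$, multiply $y$ repeatedly by $\varepsilon^{n-m}$ until it becomes a number $z$ with $\varepsilon^{-n}\leq|z|<\varepsilon^{-m}$. Since $(\varepsilon^{n-m}-1)r\in\OO_K$, we have $z\in r+\OO_K$, and so $|f(z)|\geq t/(1+\delta)$ by the first case. Moreover, $y$ and $z$ have the same norm and the same sign, and $|y|<|z|$. The required bound now follows from
\[
|f(z)-f(y)|=|c|\,|z-y|\leq|c|\,|z|\leq\delta\varepsilon^m\cdot\varepsilon^{-m}=\delta.
\]

If $y=0$, then (\ref{known}) gives $t\leq|cd|\leq\delta^2$, and the required lower bound is negative.
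\end{proof}

\section{Density and isolated minima}

Two properties of $M$ are immediate from its definition. It is upper semicontinuous, being an infimum of continuous functions, and it satisfies $M(s,u)=M(u,s)$, since conjugation permutes $\OO_K$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=(s,u)$ and $\eta>0$. As $\delta\to0$, the elements $r$ of Proposition \ref{moving} tend to $u$ and satisfy $\liminf M(s,r)\geq M(s,u)$. Upper semicontinuity then gives $M(s,r)\to M(s,u)$. Hence there is a $u'\in K$ with
\[
|u'-u|<\eta,\qquad |M(s,u')-M(s,u)|<\eta.
\]
Applying the same argument to the point $(u',s)$ and using the symmetry of $M$, we find $s'\in K$ with
\[
|s'-s|<\eta,\qquad |M(s',u')-M(s,u')|<\eta.
\]
The value $M(s',u')$ is within $2\eta$ of $M(P)$, and it lies in $K$ by Proposition \ref{values}. Taking $\eta=1/k$ produces the points $P_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isolated}]
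Write $M_j=M_j(\overline K)$ and $M_0=\infty$, so that $M_{i+1}<M_i<M_{i-1}$. If $M_i$ were not a value of $M$, then every value below $M_{i-1}$ would be below $M_i$, forcing $M_{i+1}=M_i$. So $M_i$ is a value of $M$, and it is the only one in the open interval $(M_{i+1},M_{i-1})$. By Theorem \ref{main}, this interval contains a value that is taken at a $K$-point and lies in $K$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{moving} also recovers two results of \cite{bsd2}. The coset $r+\OO_K$ is stable under $\varepsilon^{m-n}$, and $f(\varepsilon^{k(m-n)}y)\to\Nm(y)$ as $k\to\infty$. Therefore
\[
M(s,r)\leq\inf_{y\in r+\OO_K}|\Nm(y)|=M(\overline r,r),
\]
and the right side is rational because these norms have a common denominator. Letting $\delta\to0$, we see that the supremum of $M$ over the rational points is $M_1(\overline K)$. If $M_1(\overline K)$ is isolated, this supremum must be attained, and so $M_1(\overline K)\in\Q$.
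\end{remark}

\end{document}
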